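\documentclass[a4paper]{article}

\usepackage{hyperref}
\usepackage{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathsf{A}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}

\title{Designability of RNA Structures without Isolated Base Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given an RNA secondary structure, we look for a sequence that has this structure as its only fold with the maximum number of Watson--Crick pairs. Two local motifs are known to make this impossible. We show that they are the only obstructions for structures without isolated base pairs, and we design every such structure that avoids them in $O(n)$ time. Previously this was known when all helices have at least three pairs, except for at most two helices with two pairs.

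The result extends to structures with at most one isolated pair per loop, to larger alphabets, and to the Nussinov--Jacobson model with wobble pairs. We also construct an undesignable structure that avoids both motifs and has at most two isolated pairs per loop, so for the usual four letters the bound of one is best possible.
\end{abstract}

\section{Introduction}

\subsection{Combinatorial RNA design}

Let $w$ be a sequence over $\{\A,\U,\G,\C\}$. A \emph{fold} of $w$ is a non-crossing partial matching of its positions in which every pair is $\A$--$\U$ or $\G$--$\C$. In the combinatorial RNA design problem, also called inverse folding, we are given a non-crossing partial matching $S$, the \emph{secondary structure}. We ask for a sequence whose only largest fold is $S$. Such a sequence is a \emph{design}, and if one exists, $S$ is \emph{designable}.

\subparagraph{Related work}

The problem in this form is due to Hale\v{s}, H\'eliou, Ma\v{n}uch, Ponty and Stacho~\cite{hales}. They characterized the designable structures in which every position is paired. They also found two motifs that no designable structure contains: a loop bordered by five or more pairs, and a loop that has an unpaired position and is bordered by three or more pairs. Their sufficient condition for designability is the existence of a \emph{separated coloring}. Roughly, the \emph{level} of a position is the number of $\G$'s minus the number of $\C$'s before it, all unpaired positions receive $\A$, and no unpaired position may be on the same level as an $\A$--$\U$ pair. Another infinite family of designable structures was found by Jedwab, Petrie and Simon~\cite{jedwab}. When some letters are prescribed, the problem is NP-complete, as shown by Bonnet, Rz\k{a}\.zewski and Sikora~\cite{bonnet}.

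Boury, Bulteau and Ponty~\cite{boury}, see also the journal version with Gardelle~\cite{boury2}, separated the levels modulo $2$. They proved that a structure avoiding the two motifs can be designed in linear time if each of its helices has at least three pairs. This fails if helices with one pair, called \emph{isolated pairs}, are allowed. Helices with two pairs remained the missing case. The best result on them that we know of is by Jogalekar~\cite{jogalekar}, who allows at most two such helices in the whole structure. He also observes that with three of them a separation modulo $2$ need not exist.

\subparagraph{Our results}

We settle the missing case. A structure without isolated pairs is designable if and only if it avoids the two motifs, and a design can be found in $O(n)$ time (Theorem~\ref{thm:main} and Corollary~\ref{cor:four}). The same holds, with the corresponding motifs, for an alphabet with any number $c\ge 2$ of complementary pairs of letters. It also holds when $\G$--$\U$ pairs are allowed and pairs have weights (Theorem~\ref{thm:wobble}).

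We do not separate the levels. In our sequences an unpaired $\A$ may share its level with many $\U$'s. Instead, we make the level move monotonically away from zero along every branch of the structure. The pairs at level zero are then forced, and they cut the sequence into independent pieces of the same kind. So by the time we reach an $\A$ and a $\U$ that could have caused trouble, they lie in different pieces.

\subsection{Isolated base pairs}

Excluding isolated pairs is a common convention in RNA folding, and a standard option of folding software~\cite{vienna}. Still, it is natural to ask how many of them can be tolerated.

\subparagraph{Related work}

The structure \texttt{(..)(..)(..)}, written in dot-bracket notation, avoids both motifs and is not designable~\cite{hales}. It has three isolated pairs, all bordering the same loop. On the positive side, Hale\v{s} et al.~\cite{hales} showed that a structure avoiding the motifs becomes designable after at most one pair is added to each of its helices.

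\subparagraph{Our results}

Our characterization still holds if every loop is bordered by at most one isolated pair, or if there are at most two isolated pairs in total. Neither bound can be raised. For the second one this follows from the example above. For the first one we give an undesignable structure that avoids both motifs and has at most two isolated pairs on each loop (Theorem~\ref{thm:sharp}). We also show that, to make a structure that avoids the motifs designable, it is enough to lengthen at most two thirds of its isolated pairs and no other helix (Corollary~\ref{cor:approx}).

\subsection{Preliminaries and organization}

Let $c\ge2$. The alphabet $\Sigma_c$ has $2c$ letters, grouped into $c$ complementary pairs $\{x,\bar x\}$. One of these pairs is $\{\A,\U\}$. We call these two letters \emph{weak} and the other $2c-2$ letters \emph{strong}. For $c=2$ the strong letters are $\G$ and $\C$.

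A \emph{structure} $S$ of length $n$ is a set of disjoint pairs $(i,j)$, $1\le i<j\le n$, such that no two pairs $(i,j)$ and $(k,l)$ satisfy $i<k<j<l$. As in~\cite{hales,jogalekar}, neighboring positions may be paired. The structure is a \emph{fold} of $w\in\Sigma_c^n$ if $w_j=\overline{w_i}$ for all $(i,j)\in S$. We say that $w$ is a \emph{design} for $S$ if $S$ is a fold of $w$ and every other fold of $w$ has fewer pairs.

We place the positions in order on a circle and draw the pairs as chords. The chords do not cross, and the notions of fold and design do not depend on where the numbering around the circle starts.

\begin{definition}[Loop, Stack, Isolated pair]
The chords of $S$ cut the disk into convex regions, called \emph{loops}. The loop containing the arc from $n$ to $1$ is the \emph{exterior loop}. A loop is \emph{saturated} if there is no unpaired position on its boundary. A loop between two pairs $(i,j)$ and $(i+1,j-1)$ is a \emph{stack}. A \emph{helix} is a maximal sequence of pairs joined by stacks, and a pair that borders no stack is \emph{isolated}.
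\end{definition}

The loops are the vertices of a tree $T(S)$ whose edges are the pairs, each joining the two loops that it borders. Note that a stack is saturated and has degree two.

Going once around the circle, we pass to an adjacent loop at every paired position, and stay in the same loop at every unpaired one. This is a closed walk in $T(S)$ that uses each edge once in each direction. If $S$ is a fold of $w$, we write $\ell(u,v)$ for the letter at which the walk passes from $u$ to $v$.

\begin{definition}[Labeling, Proper labeling]
A \emph{labeling} assigns a letter $\ell(u,v)$ to each ordered pair of adjacent loops so that $\ell(v,u)=\overline{\ell(u,v)}$. It is \emph{proper} if, for every loop $u$, the labels $\ell(u,v)$ are distinct for distinct neighbors $v$. An edge is \emph{weak} or \emph{strong} according to its labels.
\end{definition}

Choosing a labeling is the same as choosing complementary letters for all pairs of $S$.

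\begin{definition}[Admissible structure]
A structure is \emph{admissible} if every loop has degree at most $2c$, and every loop that is not saturated has degree at most $2c-2$.
\end{definition}

For $c=2$, admissible structures are those that avoid the two motifs. The next lemma is from~\cite{hales}, where the statement on unpaired positions is given for $c=2$. The argument is the same for every $c$, and we include it in the Appendix.

\begin{lemma}
\label{lem:local}
Let $w$ be a design for $S$. Then its labeling is proper, and the letter of an unpaired position does not occur in any pair bordering its loop. In particular, $S$ is admissible.
\end{lemma}

Section~\ref{sec:outward} introduces outward labelings and shows that they give designs. In Section~\ref{sec:finding} we construct such labelings in linear time and derive the characterization. Section~\ref{sec:sharp} contains the undesignable example.

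\section{Outward labelings and their properties}
\label{sec:outward}

Let $F$ be the free group with one generator for each complementary pair of letters, where $\bar x=x^{-1}$. A word is \emph{reduced} if no two consecutive letters are complementary. A nonempty reduced word is different from the identity $1$ of $F$.

Let $\Gamma\subseteq\Sigma_c$ be closed under complement. For a word $z$, let $h(z)\in F$ be the product of those letters of $z$ that belong to $\Gamma$.

\begin{definition}[Level, Span, Orbit]
The \emph{levels} of a sequence $w$ with respect to $\Gamma$ are $\lambda_i=h(w_1\cdots w_i)$, for $0\le i\le n$. The \emph{span} of a position $i$ is the set $\{\lambda_{i-1},\lambda_i\}$. An \emph{orbit} is a maximal set of positions with the same span.
\end{definition}

For $\Gamma=\{\G,\C\}$ these are the levels of Hale\v{s} et al.~\cite{hales}. In that case the orbits of the $\G$'s and $\C$'s are the orbits that Savi\'c and Stojakovi\'c~\cite{savic} defined for red and blue points in convex position. They proved that a bichromatic non-crossing perfect matching joins only points of the same orbit. The following proposition puts their statement and Claim~8.1 of~\cite{hales} into the form that we need.

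\begin{proposition}
\label{prp:orbit}
Let $M$ be a fold of $w$ that pairs every position whose letter is in $\Gamma$. Then the two positions of each pair of $M$ belong to the same orbit.
\end{proposition}
\begin{proof}
Let $(i,j)\in M$. The positions strictly between $i$ and $j$ with letters in $\Gamma$ are paired among themselves. Cancelling these pairs from the inside out gives $h(w_{i+1}\cdots w_{j-1})=1$. Hence $\lambda_{j-1}=\lambda_i$, and $\lambda_j=\lambda_{i-1}h(w_iw_j)=\lambda_{i-1}$.
\end{proof}

Spans can be read off the tree. For a loop $v$, let $\lambda(v)=h(z)$, where $z$ is the word of labels along the path from the exterior loop to $v$.

\begin{proposition}
\label{prp:span}
Let $S$ be a fold of $w$ in which no unpaired position has its letter in $\Gamma$. Then an unpaired position of a loop $v$ has span $\{\lambda(v)\}$, and both positions of an edge $uv$ have span $\{\lambda(u),\lambda(v)\}$.
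\end{proposition}
\begin{proof}
Suppose that the walk around the circle is in the loop $v$ after passing the positions $1,\ldots,i$. Erasing backtracks turns this part of the walk into the path from the exterior loop to $v$. Each backtrack carries two complementary labels, so $\lambda_i=\lambda(v)$.
\end{proof}

As a first consequence we obtain the result of~\cite[Theorem~4]{hales} on structures with no unpaired positions.

\begin{proposition}
\label{prp:saturated}
Let $S$ be a fold of $w$ that pairs all positions, and let its labeling be proper. Then no other fold of $w$ pairs all positions.
\end{proposition}
\begin{proof}
Take $\Gamma=\Sigma_c$. Since the labeling is proper, the labels along the path between two distinct loops $u$ and $v$ form a nonempty reduced word. This word equals $\lambda(u)^{-1}\lambda(v)$, so distinct loops have distinct levels. By Proposition~\ref{prp:span} the orbits are exactly the pairs of $S$, and Proposition~\ref{prp:orbit} completes the proof.
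\end{proof}

We now turn to structures with unpaired positions. From here on, levels are taken with respect to the set $\Gamma$ of strong letters.

\begin{definition}[Sequence of a labeling, Complete fold]
The \emph{sequence of a labeling} of $T(S)$ has the letters given by the labeling on the paired positions, and $\A$ on all unpaired positions. A fold of this sequence is \emph{complete} if it pairs every position whose letter is not $\A$.
\end{definition}

\begin{proposition}
\label{prp:complete}
Let $w$ be the sequence of a labeling of $T(S)$. Every fold $M$ of $w$ satisfies $|M|\le|S|$, with equality if and only if $M$ is complete.
\end{proposition}
\begin{proof}
Let $w$ have $s$ strong letters and $u$ letters $\U$. A fold has at most $s/2$ strong pairs and at most $u$ weak pairs. It attains both bounds exactly when it is complete, and $S$ is complete.
\end{proof}

The next definition describes the labelings that we will use.

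\begin{definition}[Outward labeling]
Let $r$ be a loop. A labeling of $T(S)$ is \emph{outward from $r$} if
\begin{enumerate}
\item[(O1)] it is proper,
\item[(O2)] both ends of every weak edge are saturated, and
\item[(O3)] along every path directed away from $r$, the word that remains after deleting the weak labels is reduced.
\end{enumerate}
\end{definition}

For $c=2$, condition (O3) says that no path directed away from $r$ carries both the label $\G$ and the label $\C$. For example, the following sequence comes from a labeling that is outward from the exterior loop.
\begin{center}
\texttt{((((.))((.))))((.))(((.)))}\\
\texttt{GGGGACCAGACUCCCCAGGAGGACCU}
\end{center}
It is not separated, since the $\U$ at position $12$ and the unpaired $\A$ at position $23$ are on the same level. The following theorem shows that this does no harm.

\begin{theorem}
\label{thm:outward}
The sequence of an outward labeling of $T(S)$ is a design for $S$.
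\end{theorem}
\begin{proof}
Let the labeling be outward from $r$, and let $w$ be its sequence. After renumbering the positions cyclically, we may assume that $r$ is the exterior loop. By Proposition~\ref{prp:complete} it is enough to show that every complete fold $M$ of $w$ contains $S$. We use induction on $|S|$, the case $S=\emptyset$ being trivial.

Let $K$ be the set of loops that can be reached from $r$ using only weak edges. The loops in $K$ have level $1$. The path from $r$ to any other loop contains a strong edge, so by (O3) that loop has a level different from $1$. Let $S'$ be the set of edges with at least one end in $K$, and let $Q$ be the set of their positions. By Proposition~\ref{prp:span}, the positions whose span contains $1$ are the positions in $Q$ and the unpaired positions of the loops in $K$.

We claim that $M$ pairs all positions of $Q$ among themselves. Let $i\in Q$ with $w_i\ne\A$. It has a partner $j$ in $M$, and by Proposition~\ref{prp:orbit} the span of $j$ contains $1$. Suppose that $j\notin Q$. Then $j$ is an unpaired position of a loop in $K$, so $w_j=\A$ and $w_i=\U$. Thus $S'$ contains a weak edge, and $K$ has at least two loops. But then every loop of $K$ is an end of a weak edge, and hence saturated by (O2), a contradiction. So $j\in Q$. In particular, every $\U$ in $Q$ is paired with an $\A$ in $Q$. There are equally many $\A$'s and $\U$'s in $Q$, which proves the claim.

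Regard $S'$ as a structure on the positions of $Q$. It has no unpaired positions. Its tree is the subtree of $T(S)$ formed by the edges in $S'$, with the same labels, so its labeling is proper. By the claim and Proposition~\ref{prp:saturated}, applied to the subsequence of $w$ on $Q$, we get $S'\subseteq M$.

Every other pair of $S$ lies inside a pair $(i,j)\in S'$ that joins a loop of $K$ to a loop $v\notin K$. Since $(i,j)\in M$, the fold $M$ restricts to a complete fold of $w_{i+1}\cdots w_{j-1}$. The pairs of $S$ inside $(i,j)$ form a structure whose tree is the subtree of $T(S)$ below $v$, with $v$ as the exterior loop. The labeling of this subtree is outward from $v$, and its sequence is $w_{i+1}\cdots w_{j-1}$. By the induction hypothesis, $M$ contains all pairs of $S$ inside $(i,j)$. Hence $S\subseteq M$.
\end{proof}

\section{Finding designs}
\label{sec:finding}

We will root $T(S)$ at a loop $r$, not necessarily the exterior one, and label it from the top down. All strong letters may be used on the child edges of $r$. At any other loop we give up one strong letter, to keep (O3). Accordingly, we set
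\[
m(r)=2c-2,\qquad m(v)=2c-3\quad\text{for } v\ne r.
\]

\begin{definition}[Sparse structure, Good root]
A loop $r$ is a \emph{good root} if, when $T(S)$ is rooted at $r$, every loop $v$ has at most $m(v)$ isolated pairs among its child edges. A structure that has a good root is \emph{sparse}.
\end{definition}

\begin{lemma}
\label{lem:root}
In $O(n)$ time we can find a good root, or decide that there is none.
\end{lemma}
\begin{proof}
We build $T(S)$ by one scan of $S$. We root it anywhere, count the isolated child edges of each loop, and count the loops that violate their bound. Moving the root across an edge changes the child edges and the bounds only at the two ends of that edge, so all counts can be updated in constant time. One walk around the tree tests every loop.
\end{proof}

\subsection{Watson--Crick pairs}

Algorithm~\ref{alg:design} uses a weak label only when it runs out of strong ones. The letter $f(v)$ is the complement of the last strong label on the path from $r$ to $v$, and it is undefined if there is no such label.

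\begin{algorithm}
\caption{Design of an admissible structure with a good root $r$}
\label{alg:design}
\begin{algorithmic}[1]
\State Root $T(S)$ at $r$, and leave $f(r)$ undefined.
\For{all loops $v$, parents before children}
	\State $d\leftarrow\max\{0,\ \deg(v)-(2c-2)\}$
	\State Give distinct weak labels to $d$ child edges of $v$ that are not isolated.\label{ln:weak}
	\State Give distinct strong labels, different from $f(v)$, to the other child edges of $v$.\label{ln:strong}
	\For{all children $v'$ of $v$}
		\If{$\ell(v,v')$ is strong}
			\State $f(v')\leftarrow\overline{\ell(v,v')}$
		\Else
			\State $f(v')\leftarrow f(v)$
		\EndIf
	\EndFor
\EndFor
\State \Return the sequence of the labeling.
\end{algorithmic}
\end{algorithm}

In lines~\ref{ln:weak} and~\ref{ln:strong}, labels are assigned in the direction from $v$ to its child.

\begin{lemma}
\label{lem:algorithm}
Algorithm~\ref{alg:design} produces a labeling that is outward from $r$, in $O(n)$ time.
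\end{lemma}
\begin{proof}
Let $v$ have $k$ child edges. Whether or not $v=r$, we have $\deg(v)-(2c-2)=k-m(v)$. As $r$ is a good root, at least $k-m(v)$ child edges of $v$ are not isolated. As $S$ is admissible, $d\le2$. So line~\ref{ln:weak} can be carried out. At most $m(v)$ child edges remain, and at least $m(v)$ strong letters differ from $f(v)$, so line~\ref{ln:strong} can be carried out too.

Consider a weak edge from $v$ to its child $v'$. Then $\deg(v)\ge2c-1\ge3$, so $v$ is saturated by admissibility, and $v$ is not a stack. The edge is not isolated, so its other end $v'$ must be a stack, and hence saturated. This proves (O2). Moreover, $\deg(v')=2\le 2c-2$, so the only child edge of $v'$ is strong.

At every loop $v$ the labels toward the children are distinct. If the parent edge of $v$ is weak, we have just seen that the child edge is strong. If the parent edge is strong, the label from $v$ to its parent is $f(v)$, which is not used on a child edge. This proves (O1). Finally, no strong label is complementary to the preceding strong label on the path from $r$, which is (O3).

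The time spent at a loop is proportional to its degree, plus a constant.
\end{proof}

We can now put the pieces together.

\begin{theorem}
\label{thm:main}
Let $c\ge2$. A sparse structure of length $n$ is designable over $\Sigma_c$ if and only if it is admissible. In that case a design can be found in $O(n)$ time.
\end{theorem}
\begin{proof}
Admissibility is necessary by Lemma~\ref{lem:local}, and it can be checked in $O(n)$ time. If it holds, we find a good root by Lemma~\ref{lem:root} and run Algorithm~\ref{alg:design}. By Lemma~\ref{lem:algorithm} and Theorem~\ref{thm:outward}, the result is a design.
\end{proof}

The theorem applies to every structure in which each loop is bordered by at most $2c-3$ isolated pairs, since then every root is good. For the usual alphabet we get the following.

\begin{corollary}
\label{cor:four}
Suppose that $S$ has no isolated pairs, or more generally, that every loop of $S$ is bordered by at most one isolated pair, or that $S$ has at most two isolated pairs. Then $S$ is designable over $\{\A,\U,\G,\C\}$ if and only if every loop has degree at most four and every loop with an unpaired position has degree at most two. In that case a design can be found in $O(n)$ time.
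\end{corollary}
\begin{proof}
If no loop is bordered by two isolated pairs, every root is good. Otherwise $S$ has exactly two isolated pairs, and the loop bordered by both is a good root.
\end{proof}

To \emph{double} a pair is to replace it by two stacked pairs, that is, to subdivide its edge by a stack. The next statement strengthens the structure approximation of~\cite{hales}.

\begin{corollary}
\label{cor:approx}
Let $c=2$, and let $S$ be an admissible structure with $k$ isolated pairs. In $O(n)$ time we can double at most $2k/3$ of them so that the resulting structure is designable.
\end{corollary}
\begin{proof}
Root $T(S)$ anywhere. At each loop $v$ with $i>m(v)$ isolated child edges, double $i-m(v)$ of them. At the root we have $i\le4$ and $m(v)=2$, and elsewhere $i\le 3$ and $m(v)=1$, so $i-m(v)\le2i/3$. The new structure is admissible and sparse.
\end{proof}

\subsection{Wobble pairs}

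In the Nussinov--Jacobson model~\cite{nussinov} the alphabet is $\Sigma_2$, and a fold may also contain $\G$--$\U$ pairs. The pairs $\G$--$\C$, $\A$--$\U$ and $\G$--$\U$ have positive weights $\alpha$, $\beta$ and $\gamma$, respectively, and a design must have $S$ as its only fold of maximum weight. Hale\v{s} et al.~\cite{hales} carried their results over to this model for $\gamma<\min\{\alpha,\beta\}$. Our result carries over as well.

\begin{theorem}
\label{thm:wobble}
For $c=2$, Theorem~\ref{thm:main} and Corollary~\ref{cor:four} hold in the Nussinov--Jacobson model whenever $\gamma<\alpha+\beta$.
\end{theorem}
\begin{proof}
Admissibility is still necessary, as we check in the Appendix. Let $w$ be the sequence returned by Algorithm~\ref{alg:design}, with $g$ letters $\G$ and $u$ letters $\U$. The weight of $S$ is $\alpha g+\beta u$. A fold with $t$ pairs $\G$--$\U$ has weight at most
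\[
\alpha(g-t)+\beta(u-t)+\gamma t=\alpha g+\beta u-t(\alpha+\beta-\gamma).
\]
So a fold at least as heavy as $S$ has $t=0$, and it has $g$ pairs $\G$--$\C$ and $u$ pairs $\A$--$\U$. By Theorem~\ref{thm:outward}, it is $S$.
\end{proof}

One often also requires every pair to enclose some minimum number of positions. This only removes competing folds, so our sequences remain designs whenever $S$ itself meets the requirement. We do not claim that admissibility is necessary in that variant.

\section{Two isolated pairs on a loop}
\label{sec:sharp}

In this section $c=2$, and only Watson--Crick pairs are allowed. Let $H$ be a single pair enclosing $21$ unpaired positions, and let
\[
B=\texttt{((}\,H\,H\,\texttt{))},\qquad S^*=B\,B\,B\,B .
\]
We call the four copies of $B$ \emph{blocks}, and the eight loops with unpaired positions \emph{hairpins}. The structure $S^*$ has length $200$ and $16$ pairs. It is admissible, and each of its loops is bordered by at most two isolated pairs.

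Suppose that $w$ is a design for $S^*$. We derive a contradiction in several steps.

In each hairpin, some letter occurs at least six times. We fix six such positions, and call them, as well as their letter, the \emph{filler} of the hairpin. For two hairpins, let $P$ be the set of pairs on the path between them in $T(S^*)$, so that $|P|\in\{2,6\}$. Let $Z$ consist of the positions of these pairs and of the two fillers. Deleting the chords of $P$ creates a convex region with all of $Z$ on its boundary. Hence, for every fold $N$ of the subsequence $w|_Z$, the set $(S^*\setminus P)\cup N$ is a fold of $w$. As $w$ is a design,
\begin{equation}
\label{eq:exchange}
\text{every fold of $w|_Z$ other than $P$ has fewer than $|P|$ pairs.}
\end{equation}

Two complementary fillers could be joined by six nested pairs, contrary to~\eqref{eq:exchange}. So, after exchanging $\A$ with $\U$ or $\G$ with $\C$ throughout $w$ if needed, every filler is $\A$ or $\G$. By Lemma~\ref{lem:local}, a hairpin closed by a strong pair has filler $\A$, and a hairpin closed by a weak pair has filler $\G$.

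\begin{definition}[Conflict]
Two hairpins are in \emph{conflict} if $w|_Z$ has a fold that pairs every $\C$ and every $\U$, and uses a filler position.
\end{definition}

Every Watson--Crick pair contains exactly one $\C$ or $\U$, and the fillers contain none. So such a fold has $|P|$ pairs, and by~\eqref{eq:exchange} no two hairpins are in conflict. When we exhibit a conflict, we are free to rotate $w|_Z$.

\begin{definition}[Address, Arm]
The \emph{address} of a hairpin is the word $p=p_1p_2p_3$ of labels on the path to it from the exterior loop. Its \emph{arm} is the subsequence $p_1p_2p_3\,X^6\,\bar p_3\bar p_2\bar p_1$ of $w$ formed by the pairs of that path and the filler $X$.
\end{definition}

The labeling is proper, so the four blocks have four different letters $p_1$, and we name each block by this letter. We also have $p_2\ne\bar p_1$ and $p_3\ne\bar p_2$, and the two hairpins of a block have different letters $p_3$. For hairpins in different blocks, $w|_Z$ is the concatenation of their arms.

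\begin{lemma}
\label{lem:third}
The set of third letters of the two addresses in a block is
\[
\begin{array}{ll}
\{\C,\G\}\text{ or }\{\C,\A\}\ \text{ if } p_2=\A, \qquad & \{\G,\C\}\text{ or }\{\G,\U\}\ \text{ if } p_2=\U,\\
\{\U,\A\}\text{ or }\{\U,\G\}\ \text{ if } p_2=\G, & \{\A,\U\}\text{ or }\{\A,\C\}\ \text{ if } p_2=\C.
\end{array}
\]
\end{lemma}
\begin{proof}
If the set is $\{\G,\A\}$, then $w|_Z$ is $\G\,\A^6\,\C\,\A\,\G^6\,\U$ up to rotation. If it is $\{\C,\U\}$, then $w|_Z$ is $\C\,\A^6\,\G\,\U\,\G^6\,\A$ up to rotation. In both cases we pair the $\C$ with a filler $\G$ and the $\U$ with a filler $\A$. The two pairs are nested, which gives a conflict. Of the other four sets, we have listed those that do not contain $\bar p_2$.
\end{proof}

To compare different blocks, we fold each arm partially and record what is left over.

\begin{definition}[Type]
Consider the patterns
\[
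1:\ \U^k\G^3,\qquad 2:\ \C^k\A^3,\qquad 3:\ \G^3\U^k,\qquad 4:\ \A^3\C^k,\qquad\text{where } 1\le k\le3 .
\]
A hairpin has \emph{type} $t$ if its arm has a fold such that the $\C$'s and $\U$'s left unpaired, together with three unpaired filler positions, spell pattern $t$, and none of these positions is enclosed by a pair of that fold.
\end{definition}

\begin{lemma}
\label{lem:conflict}
Two hairpins in different blocks cannot have types $1$ and $2$, and they cannot have types $3$ and $4$.
\end{lemma}
\begin{proof}
Fold both arms as in the definition. Up to rotation, the two patterns form $\U^k\G^3\C^l\A^3$ or $\G^3\U^k\A^3\C^l$. In either word we can pair all $\C$'s with $\G$'s and all $\U$'s with $\A$'s by nested pairs. These do not cross the pairs inside the arms, so we get a conflict.
\end{proof}

\begin{lemma}
\label{lem:types}
Let a hairpin have address $p$.
\begin{enumerate}
\item[(a)] If $p\in\{\G,\U\}^3$, the hairpin has type $1$ when $p_3=\U$, and type $4$ when $p_3=\G$.
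\item[(b)] If $p\in\{\A,\C\}^3$, the hairpin has type $2$ when $p_3=\C$, and type $3$ when $p_3=\A$.
\item[(c)] If $p$ is $\s{UCA}$, $\s{CUG}$, $\s{AGU}$ or $\s{GAC}$, the hairpin has type $1$, $2$, $3$ or $4$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The last three letters of the arm are in $\{\C,\A\}$. If $p_3=\U$, the filler is $\G$. We pair the at most two $\C$'s with the last filler positions, in nested fashion. The $\U$'s of $p$ and the first three filler positions spell pattern $1$. If $p_3=\G$, the filler is $\A$. We pair the at most two $\U$'s of $p$ with the first filler positions. The last three filler positions and the $\C$'s spell pattern $4$.

(b) This follows from (a) by exchanging $\G$ with $\A$ and $\C$ with $\U$.

(c) Number the positions of an arm from $1$ to $12$. In the arms $\s{UCA}\,\G^6\,\s{UGA}$ and $\s{CUG}\,\A^6\,\s{CAG}$ we take the pairs $(2,4)$ and $(10,12)$. In the arms $\s{AGU}\,\G^6\,\s{ACU}$ and $\s{GAC}\,\A^6\,\s{GUC}$ we take the pairs $(1,3)$ and $(9,11)$. What remains outside these pairs is $\U\G^5$, $\C\A^5$, $\G^5\U$ and $\A^5\C$, respectively.
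\end{proof}

\begin{theorem}
\label{thm:sharp}
The structure $S^*$ is admissible and has at most two isolated pairs on each loop, but it is not designable over $\{\A,\U,\G,\C\}$.
\end{theorem}
\begin{proof}
We continue with the design $w$. By Lemma~\ref{lem:third}, the letter $p_2$ of a block forces one of its two addresses. The twelve possibilities, with their types from Lemma~\ref{lem:types}, are as follows.
\[
\begin{array}{c|l|l}
\text{block }\G & \text{type 4: } \s{GUG},\ \s{GAC} & \text{type 1: } \s{GGU}\\
\text{block }\U & \text{type 4: } \s{UUG} & \text{type 1: } \s{UGU},\ \s{UCA}\\
\text{block }\C & \text{type 2: } \s{CAC},\ \s{CUG} & \text{type 3: } \s{CCA}\\
\text{block }\A & \text{type 2: } \s{AAC} & \text{type 3: } \s{ACA},\ \s{AGU}
\end{array}
\]
By Lemma~\ref{lem:conflict}, either all four forced addresses come from the left list of their row, or all four come from the right list. Exchanging $\G$ with $\A$ and $\C$ with $\U$ throughout $w$ gives another design with fillers in $\{\A,\G\}$, and it interchanges these two cases. So we may assume the first one.

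The addresses $\s{UUG}$, of type $4$, and $\s{AAC}$, of type $2$, then occur. The second address in block $\A$ is $\s{AAA}$ or $\s{AAG}$. The former has type $3$, which Lemma~\ref{lem:conflict} excludes, so $\s{AAG}$ occurs. We distinguish two cases according to block $\G$.

\paragraph{Case 1}
The address $\s{GAC}$ occurs. The arms of $\s{GAC}$ and $\s{AAG}$ form the word
\[
\s{GAC}\,\A^6\,\s{GUC}\ \ \s{AAG}\,\A^6\,\s{CUU}.
\]
With its positions numbered from $1$ to $24$, the pairs $(1,3)$, $(8,24)$, $(9,23)$, $(10,22)$, $(11,16)$, $(12,15)$ give a conflict.

\paragraph{Case 2}
The address $\s{GUG}$ occurs. The second address in block $\G$ is $\s{GUU}$ or $\s{GUC}$. The former has type $1$, which Lemma~\ref{lem:conflict} excludes, so $\s{GUC}$ occurs. The arms of $\s{GUC}$ and $\s{UUG}$ form the word
\[
\s{GUC}\,\A^6\,\s{GAC}\ \ \s{UUG}\,\A^6\,\s{CAA},
\]
and the pairs $(1,22)$, $(2,16)$, $(3,15)$, $(8,14)$, $(9,13)$, $(10,12)$ give a conflict.

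\medskip
Both cases contradict~\eqref{eq:exchange}, so $S^*$ has no design.
\end{proof}

\appendix

\section{Appendix}

\begin{proof}(of Lemma~\ref{lem:local})
We use two exchanges from~\cite{hales}. Take two pairs bordering a loop $v$. Their positions appear around the circle in the cyclic order $i,j,i',j'$, where the walk leaves $v$ at $i$ and $i'$, and returns at $j$ and $j'$. The first exchange replaces $\{i,j\}$ and $\{i',j'\}$ by $\{j,i'\}$ and $\{j',i\}$. The second exchange takes an unpaired position $k$ of $v$ and a pair $\{a,b\}$ bordering $v$, and replaces that pair by $\{k,b\}$. In both cases the new chords lie in the convex region $v$, and the result is a different structure with the same number of pairs.

If $w_i=w_{i'}$, the first exchange gives a fold of $w$. If $w_k=w_a$, the second one does. Neither is possible for a design, which proves the first two statements.

A proper labeling forces $\deg(v)\le2c$. If $\deg(v)\ge2c-1$, the labels leaving $v$ miss at most one letter, so every letter occurs in a pair bordering $v$. Then $v$ cannot have an unpaired position.
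\end{proof}

\begin{proof}(of the necessity of admissibility in Theorem~\ref{thm:wobble})
Let $w$ be a design for $S$ in the Nussinov--Jacobson model. We use the same two exchanges. If $w_i=w_{i'}$ or $w_j=w_{j'}$, the first exchange keeps the multiset of letter pairs, and hence the weight. The same holds for the second exchange if $w_k=w_a$. So the letters at which the walk leaves a loop $v$ are distinct, and so are the letters at which it returns. In particular, $\deg(v)\le4$.

Every allowed pair has one letter in $\{\A,\G\}$ and one in $\{\C,\U\}$. If $\deg(v)\ge3$, two of the leaving letters lie in the same one of these two sets, and the corresponding returning letters lie in the other. All four letters then occur in pairs bordering $v$, so $v$ has no unpaired position.
\end{proof}

\end{document}
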